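\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gs}{G^*}
\newcommand{\Hs}{H^*}

\title{Lower Bounds for Distance Approximating Minors -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance approximating minor of a graph with $k$ terminals is a minor that keeps every terminal and preserves the terminal distances up to a given distortion. Cheung, Goranci and Henzinger showed that each lower bound for Steiner Point Removal yields a super-linear lower bound on the number of non-terminals in such a minor, and they derived explicit trade-offs for distortions up to $4.4$. Their proof uses Wilson's existence theorem for Steiner systems, a random deletion argument, and bounds for trees that are evaluated by computer.

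We give a short proof of the reduction and of all these trade-offs that relies on no outside result. It consists of a greedy packing, a path-lifting argument, and the fact that a graph with $n$ vertices and $2n$ edges still has a cycle after a forest is removed. The same proof gives a stronger bound: for every fixed $\alpha\ge 1$, distortion $\alpha$ may require $\Omega(k^{1+1/\lfloor\alpha\rfloor})$ non-terminals.
\end{abstract}

\section{Introduction}

\emph{Vertex sparsification} replaces a large graph with $k$ designated \emph{terminals} by a small graph that looks almost the same from the terminals. If the small graph is a minor of the large one, then it inherits properties such as planarity. Here the feature to be preserved is distance, and the question is how many non-terminals a minor must keep if no terminal distance may grow by more than a factor $\alpha$, the \emph{distortion}.

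The case in which no non-terminal is kept is the \emph{Steiner Point Removal (SPR) problem} of Gupta~\cite{Gup01}. At the other extreme, Krauthgamer et al.~\cite{KNZ14} showed that $\calO(k^4)$ non-terminals suffice for distortion $1$. Cheung, Goranci and Henzinger~\cite{CGH16} studied the range in between. Their main result is the following black-box reduction.\footnote{Theorem numbers refer to the arXiv version of~\cite{CGH16}.}

\begin{quote}
\textbf{Theorem 3.12 of \cite{CGH16}.} Suppose that $\Gs$ has $s$ terminals, that all its terminal distances lie in $[1,\beta]$, and that SPR on $\Gs$ requires distortion at least $\alpha$. Let $L$ be an integer with $\max\{2,\lceil\beta\rceil\}\le L\le\lceil\alpha\beta\rceil$. Then there is $c=c(s)>0$ such that, for infinitely many $k$, some graph with $k$ terminals needs more than $ck^{L/(L-1)}$ non-terminals for every distortion below $\min\{\alpha,L/\beta\}$.
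\end{quote}

Taking $\Gs$ to be a star or a complete ternary tree, they obtained the exponents in the middle row of Table~\ref{tab} (their Theorems 3.5 and 3.6). In this paper we give a simpler proof of the reduction and of the whole row.

\subsection*{Further Related Work}

For SPR on trees, the optimal distortion is $8$~\cite{Gup01,CXKR06}. For general graphs, Filtser~\cite{Fil18} achieved distortion $\calO(\log k)$. Chen and Tan~\cite{CT24} proved the first super-constant lower bound, using a graph of large girth with a pendant terminal at every vertex; similar graphs were used earlier for $0$-extension~\cite{CKR05}. Chandrasekaran et al.~\cite{CCCZ26} improved the bound to $\Omega(\sqrt{\log k})$ by taking that graph to be an expander. The lower bounds of~\cite{CGH16} also appear in Goranci's thesis~\cite{Gor19}, and we know of no other proof of them.

Set systems without short cycles are a classical topic. The density that we need is usually obtained by random deletion (see, e.g.,~\cite[Section 4]{AKL14}). We use instead the extremal method of Erd\H{o}s and Sachs~\cite{ES63}, whose result was extended to hypergraphs by Sauer~\cite{Sau70}.

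\subsection*{Our Contributions}

Table~\ref{tab} compares the bounds of~\cite{CGH16} with those proved here.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}
\hline
Distortion below & $2$ & $2.5$ & $3$ & $10/3$ & $11/3$ & $4$ & $4.2$ & $4.4$\\ \hline\hline
$\gamma$ in \cite{CGH16} & $2$ & $5/4$ & $6/5$ & $10/9$ & $11/10$ & $12/11$ & $21/20$ & $22/21$\\ \hline
$\gamma$ in Section~\ref{sec:lb} & $2$ & $3/2$ & $4/3$ & $4/3$ & $4/3$ & $5/4$ & $5/4$ & $5/4$\\ \hline
\end{tabular}
\caption{For each column, there are graphs with $k$ terminals that need $\Omega(k^\gamma)$ non-terminals for every distortion below the listed value.}
\label{tab}
\end{table}

We keep the plan of~\cite{CGH16}: glue many copies of $\Gs$ along their terminals without creating short cycles, and show that each copy must keep a non-terminal. Each of its three steps becomes simpler.
\begin{itemize}
\item \emph{Placing the copies.} Any maximal placement of bounded degree is dense enough (Lemma~\ref{lem:greedy}). This removes Wilson's theorem~\cite{Wil75}, the detouring graph, the count of its cycles, and the random deletion.
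\item \emph{Analyzing a minor.} We lift one shortest path from the minor to the original graph (Lemma~\ref{lem:reduction}), so we need not classify the vertices and edges of the minor. The argument needs the bound $\beta$ only for the pair of terminals that is stretched.
\item \emph{Choosing $\Gs$.} This weaker hypothesis lets a single graph, analyzed by hand (Lemma~\ref{lem:gadget}), replace all the ternary trees, their recurrence, and its evaluation by computer.
\end{itemize}

The graph in the last step is of the kind introduced by Chen and Tan~\cite{CT24}. Our analysis shares its outline with~\cite{CCCZ26}: the contracted sets are shallow, some short path crosses between them often, and large girth forces the minor to pay for every crossing. That paper finds the path by expansion and averaging. We find it by deleting a forest, which needs neither expansion nor regularity.

The larger exponents come with very small constant factors, because our $\Gs$ is large. The upper bounds and the randomized lower bound in~\cite{CGH16} are separate results, and we do not treat them.

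\section{Preliminaries}

Graphs are finite and undirected, with positive edge lengths. We write $d_G$ for the distance in $G$, which is $\infty$ between different components. Paths are simple, and $[k]=\{1,\dots,k\}$.

A \emph{minor} $H$ of a graph $G$ with terminals is given by pairwise disjoint, connected \emph{branch sets} $S(u)\subseteq V(G)$, one for each $u\in V(H)$. Every terminal $t$ of $G$ is a vertex of $H$ and satisfies $t\in S(t)$. Hence the branch set of a non-terminal of $H$ contains no terminal. An edge $uv$ of $H$ is allowed only if $G$ has an edge between $S(u)$ and $S(v)$. The edge lengths of $H$ may be chosen freely.

Every path $(u_0,\dots,u_m)$ of $H$ between two terminals has a \emph{lift}. This is a path of $G$ with the same ends that runs through $S(u_0),\dots,S(u_m)$ in this order and uses one edge between consecutive sets. Inside each set, the lift can be made to follow any given spanning tree.

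\begin{definition}
A minor $H$ of $G$ is a \emph{$\rho$-distance approximating minor ($\rho$-DAM)} if $d_G(t,t')\le d_H(t,t')\le\rho\cdot d_G(t,t')$ for all terminals $t,t'$.
\end{definition}

A \emph{terminal minor} of $G$ is a minor without non-terminals in which each edge $tt'$ has length $d_G(t,t')$.

\begin{definition}
A graph $\Gs$ with at least two terminals is \emph{$(\alpha,\beta)$-hard} if distinct terminals are at distance at least $1$, and every terminal minor $\Hs$ has distinct terminals $t,t'$ with
\[
d_{\Gs}(t,t')\le\beta\qquad\text{and}\qquad d_{\Hs}(t,t')\ge\alpha\cdot d_{\Gs}(t,t').
\]
\end{definition}

By the triangle inequality, a terminal minor never shortens a distance. So if all terminal distances of $\Gs$ lie in $[1,\beta]$ and SPR on $\Gs$ requires distortion at least $\alpha$, then $\Gs$ is $(\alpha,\beta)$-hard.

\section{The Lower Bounds}\label{sec:lb}

Let $\calT$ be a family of $s$-subsets of $[k]$, called \emph{blocks}. Form a multigraph $K(\calT)$ on $[k]$ by placing on each block $B$ a clique whose edges have color $B$. Two parallel edges count as a cycle.

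\begin{definition}
The family $\calT$ is \emph{$L$-sparse} if every cycle of $K(\calT)$ with at most $L$ edges is monochromatic.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $s,L\ge2$ and $d\ge1$ be integers, and let $k=s(sd)^{L-1}$. Then there is an $L$-sparse family of at least $dk/s^2$ subsets of $[k]$ of size $s$.
\end{lemma}

\begin{proof}
Take a maximal $L$-sparse family $\calT$ in which every point lies in at most $d$ blocks. Let $U$ be the set of points that lie in fewer than $d$ blocks, and let $W$ be a maximal subset of $U$ whose points are pairwise at least $L$ steps apart in $K(\calT)$.

If $|W|\ge s$, add $s$ points of $W$ as a new block. A non-monochromatic cycle with at most $L$ edges would have to use both new and old edges. It would then contain a path of at most $L-1$ old edges between two points of $W$, which is impossible. So the larger family is $L$-sparse, contrary to maximality.

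Hence $U$ is covered by at most $s-1$ balls of radius $L-1$. All degrees in $K(\calT)$ are less than $sd$, so each ball has at most $(sd)^{L-1}=k/s$ points. Thus at least $k/s$ points lie in exactly $d$ blocks, and $s|\calT|\ge dk/s$.
\end{proof}

Given an $(\alpha,\beta)$-hard graph $\Gs$ with $s$ terminals, and an $L$-sparse family $\calT$ of $s$-subsets of $[k]$ with $L\ge2$, the black box builds a graph $G$ as follows.
\begin{itemize}
\item The terminal set of $G$ is $[k]$.
\item For each block $B\in\calT$, add a copy $G_B$ of $\Gs$ whose terminals are the points of $B$ and whose non-terminals are new vertices.
\end{itemize}
All edges at a non-terminal belong to its own copy. Therefore:
\begin{equation}\label{eq:piece}
\text{a path of $G$ with no terminal in its interior lies in a single copy.}
\end{equation}

\begin{lemma}\label{lem:confine}
Distinct terminals of $G$ are at distance at least $1$. If a path of $G$ joins two terminals of a block $B$ and contains at most $L$ terminals, counting its ends, then it lies in $G_B$.
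\end{lemma}

\begin{proof}
Cut a path between two terminals at each terminal on it. By~\eqref{eq:piece}, every piece lies in one copy, so it has length at least $1$. This proves the first claim.

In the second claim there are at most $L-1$ pieces. Replace each piece by the edge of $K(\calT)$ that has the same ends and the color of its copy. If one of these colors is not $B$, then the edge of color $B$ between the ends of the path closes a non-monochromatic cycle with at most $L$ edges.
\end{proof}

We now state the three theorems. The first is the reduction.

\begin{theorem}\label{thm:main}
Let $\Gs$ be an $(\alpha,\beta)$-hard graph with $s$ terminals, and let $L\ge2$ be an integer. For infinitely many $k$, there is a graph with $k$ terminals of which every $\rho$-DAM with $\rho<\min\{\alpha,L/\beta\}$ has at least $k^{L/(L-1)}/s^4$ non-terminals.
\end{theorem}

This contains Theorem 3.12 of~\cite{CGH16}, with $c(s)=1/(2s^4)$ and with no restriction on $L$ other than $L\ge2$. The next theorem is their Theorem 3.5.

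\begin{theorem}\label{thm:star}
For every $k\ge22$, there is a bipartite graph with $k$ terminals of which every $\rho$-DAM with $\rho<2$ has more than $k^2/7$ non-terminals.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
For every $\rho\ge1$ there is $c>0$ such that, for infinitely many $k$, there is a graph with $k$ pairwise non-adjacent terminals of which every $\rho$-DAM has at least $ck^{1+1/\lfloor\rho\rfloor}$ non-terminals.
\end{theorem}

The single case $\rho=4.4$ gives the exponent $5/4$, and so implies all seven trade-offs in Theorem 3.6 of~\cite{CGH16} with one common constant.\footnote{The graphs in that theorem are called quasi-bipartite. Their terminals form an independent set and their non-terminals do not, and the same holds for ours. The term cannot refer to independent non-terminals there: in such a graph, contracting each non-terminal into its nearest neighbor gives a terminal minor of distortion at most $2$.} Theorem~\ref{thm:tradeoff} also shows that $\calO(k)$ non-terminals never guarantee constant distortion, so both sides of the equivalence in their Theorem 3.13 hold. This last fact already follows by combining~\cite{CGH16} with~\cite{CT24}.

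\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:reduction}
Let $G$ be the output of the black box. If $\rho<\min\{\alpha,L/\beta\}$, then every $\rho$-DAM of $G$ has at least $|\calT|$ non-terminals.
\end{lemma}

\begin{proof}
Suppose that a $\rho$-DAM $H$ has fewer non-terminals. The branch set of each of them is connected and contains no terminal, so it meets only one copy. Hence some copy $G_B$ meets only branch sets of terminals.

If $S(t)$ contains a non-terminal of $G_B$, then by~\eqref{eq:piece} a path from that vertex to $t$ inside $S(t)$ lies in $G_B$. So $G_B$ meets $S(t)$ only for $t\in B$, and the sets $S(t)\cap V(G_B)$ with $t\in B$ are connected in $G_B$. Let $\Hs$ be the terminal minor of $G_B$ with these branch sets and all allowed edges. By hardness, there are distinct $t,t'\in B$ with
\begin{equation}\label{eq:hard}
d_{G_B}(t,t')\le\beta\qquad\text{and}\qquad d_{\Hs}(t,t')\ge\alpha\cdot d_{G_B}(t,t').
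\end{equation}

Let $Q$ be a shortest $t$--$t'$ path in $H$. Its length is at most $\rho\cdot d_{G_B}(t,t')\le\rho\beta<L$. Distinct terminals are at distance at least $1$ in $G$, and hence in $H$, so $Q$ contains at most $L$ terminals. A lift of $Q$ contains no terminals other than these, so it lies in $G_B$ by Lemma~\ref{lem:confine}. Thus every vertex of $Q$ is a terminal in $B$, and every edge of $Q$ is an edge of $\Hs$.

Let $xy$ be an edge of $Q$. Its length in $H$ is less than $L$ and at least $d_G(x,y)$. So a shortest $x$--$y$ path in $G$ contains at most $L$ terminals, and it too lies in $G_B$. Hence $d_G(x,y)=d_{G_B}(x,y)$, which is the length of $xy$ in $\Hs$. Summing along $Q$ gives
\[
d_{\Hs}(t,t')\le d_H(t,t')\le\rho\cdot d_{G_B}(t,t')<\alpha\cdot d_{G_B}(t,t'),
\]
contrary to~\eqref{eq:hard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $d\ge1$, let $k=s(sd)^{L-1}$ and apply Lemma~\ref{lem:reduction} to the family from Lemma~\ref{lem:greedy}. Since $d=(k/s)^{1/(L-1)}/s\ge k^{1/(L-1)}/s^2$, this family has at least $k^{L/(L-1)}/s^4$ blocks.
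\end{proof}

\subsection{Proof of Theorem \ref{thm:star}}

Let $\Gs$ be the star with three terminal leaves and edges of length $1/2$. Its center lies in at most one branch set, so every terminal minor has two non-adjacent terminals. These are at distance at least $2$, and therefore $\Gs$ is $(2,1)$-hard, as observed by Gupta~\cite{Gup01}.

Let $\calT$ consist of the $3$-subsets of $[k]$ whose sum is divisible by $k$. Two points lie in at most one block, so $\calT$ is $2$-sparse. Of the $k^2$ ordered triples with sum divisible by $k$, at most $3k$ repeat an entry. Hence $|\calT|\ge(k^2-3k)/6>k^2/7$ for $k\ge22$. The graph $G$ is bipartite, and Lemma~\ref{lem:reduction} with $L=2$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:tradeoff}}

\noindent\textbf{Construction of $\Gs$.}
Fix integers $L\ge2$ and $M\ge1$, and put $r=LM$ and $g=2Lr$. Lemma~\ref{lem:greedy} with $s=2$ and $d=8$ gives a $g$-sparse family of pairs. This is a graph with at least twice as many edges as vertices and no cycle of at most $g$ edges. One of its components, $X$, has the same two properties. Let $n=|V(X)|$.

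Give every edge of $X$ length $1/M$. To each $v\in V(X)$ attach a new terminal $t_v$ by an edge of length $1/2$, and call the result $\Gs$. If distinct vertices $u,v$ are $j$ steps apart in $X$, then $d_{\Gs}(t_u,t_v)=1+j/M$.

\begin{lemma}\label{lem:gadget}
The graph $\Gs$ is $(L/\beta,\beta)$-hard for $\beta=1+L/M$.
\end{lemma}

\begin{proof}
If hardness fails, then some terminal minor $\Hs$ satisfies
\begin{equation}\label{eq:good}
d_{\Hs}(t_u,t_v)<L\quad\text{whenever $u$ and $v$ are at most $L$ steps apart in $X$.}
\end{equation}
Each $t_v$ is a leaf of $\Gs$, so $S(t_v)\setminus\{t_v\}$ is either empty or a connected subset of $X$ containing $v$. In the latter case choose a spanning tree of it, rooted at $v$. Let $F\subseteq X$ be the forest formed by these trees.

We claim that every tree has depth less than $r$. Suppose that $w$ has depth $r$ in the tree rooted at $v$. The tree path from $v$ to $w$ is a shortest path of $X$, since a shorter one would create a cycle with fewer than $2r$ edges. So $d_{\Gs}(t_w,t_v)=L+1$. As $w\in S(t_v)$, we have $S(t_w)=\{t_w\}$, and the only possible edge of $\Hs$ at $t_w$ is $t_wt_v$. Thus $t_w$ is at distance more than $L$ from every other terminal in $\Hs$. This contradicts~\eqref{eq:good} and proves the claim.

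The forest $F$ has fewer than $n$ edges, so more than $n$ edges of $X$ lie outside $F$, and they contain a cycle. This cycle has more than $g$ edges. Let $P$ be a path of exactly $L$ edges on it, with ends $u$ and $v$.

By~\eqref{eq:good}, $\Hs$ has a $t_u$--$t_v$ path of length less than $L$. Each of its edges has length at least $1$, so there are at most $L-1$ of them. Lift this path along the chosen trees and drop the two pendant edges at its ends. The result is a $u$--$v$ path $P'$ in $X$ with at most $L-1$ edges outside $F$. These edges split $P'$ into at most $L$ paths of $F$, each of which has at most $2r-2$ edges by the claim.

Since $P$ has $L$ edges outside $F$, the paths $P$ and $P'$ are different. So their union contains a cycle, and the number of its edges is at most
\[
L+(L-1)+L(2r-2)<2Lr=g.
\]
This contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}]
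Let $L=\lfloor\rho\rfloor+1$, and choose $M$ so large that $L/(1+L/M)>\rho$. Apply Theorem~\ref{thm:main} to the graph of Lemma~\ref{lem:gadget}, with the same $L$. The exponent is $L/(L-1)=1+1/\lfloor\rho\rfloor$. No two terminals are adjacent in $\Gs$, so none are adjacent in the output of the black box.
\end{proof}

\section{Discussion and Open Problems}

Lemma~\ref{lem:reduction} accepts any sparse family, so denser families give better bounds. For $L=3$, the classical construction of~\cite{Beh46,RS78,EFR86} is available. Fix $s$ and $D$, and let $q$ grow. Choose a set $A\subseteq[q]^D$ of at least $q^{D-2}/D$ vectors of equal Euclidean norm. On the $k=s(sq)^D$ points of $\{0,\dots,s-1\}\times[sq]^D$, take the blocks
\[
\{(i,x+ia):0\le i<s\},\qquad x\in[q]^D,\ a\in A.
\]
Two points lie in at most one block. A triangle has distinct first coordinates $i<j<h$, and the directions $a,b,c$ of its blocks satisfy $(j-i)a+(h-j)b=(h-i)c$. Equal norms force $a=b=c$, so the three blocks coincide. The family is therefore $3$-sparse, and it has $\Omega(k^{2-2/D})$ blocks. By Lemmas~\ref{lem:reduction} and~\ref{lem:gadget}, for all fixed $\rho<3$ and $\delta>0$, distortion $\rho$ may require $\Omega(k^{2-\delta})$ non-terminals.

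For larger distortions a wide gap remains. For distortion $2q-1$, Theorem~\ref{thm:tradeoff} gives $\Omega(k^{1+1/(2q-1)})$, while the upper bound in~\cite{CGH16} is $\calO(k^{2+2/q})$. We do not know whether some constant distortion can always be achieved with $\calO(k^{2-\delta})$ non-terminals for a fixed $\delta>0$.

\begin{thebibliography}{CXKR06}

\bibitem[AKL14]{AKL14}
O.~Angel, A.~S. Kechris, and R.~Lyons.
Random orderings and unique ergodicity of automorphism groups.
\emph{J. Eur. Math. Soc.} 16, 2014. arXiv:1208.2389.

\bibitem[Beh46]{Beh46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem[CCCZ26]{CCCZ26}
K.~Chandrasekaran, C.~Chekuri, Q.~Chen, and W.~Zhu.
Improved lower bound for Steiner point removal.
arXiv:2610.00177, 2026.

\bibitem[CGH16]{CGH16}
Y.~K. Cheung, G.~Goranci, and M.~Henzinger.
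Graph minors for preserving terminal distances approximately -- lower and upper bounds.
In \emph{ICALP}, 131:1--131:14, 2016. arXiv:1604.08342.

\bibitem[CKR05]{CKR05}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
\emph{SIAM J. Comput.} 34(2):358--372, 2005.

\bibitem[CT24]{CT24}
Y.~Chen and Z.~Tan.
An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal.
In \emph{SODA}, 694--698, 2024. arXiv:2310.07862.

\bibitem[CXKR06]{CXKR06}
T.-H.~H. Chan, D.~Xia, G.~Konjevod, and A.~Richa.
A tight lower bound for the Steiner point removal problem on trees.
In \emph{APPROX-RANDOM}, 70--81, 2006.

\bibitem[EFR86]{EFR86}
P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl.
The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\emph{Graphs Combin.} 2, 1986.

\bibitem[ES63]{ES63}
P.~Erd\H{o}s and H.~Sachs.
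Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12, 1963.

\bibitem[Fil18]{Fil18}
A.~Filtser.
Steiner point removal with distortion $O(\log k)$.
In \emph{SODA}, 1361--1373, 2018.

\bibitem[Gor19]{Gor19}
G.~Goranci.
\emph{Dynamic Graph Algorithms and Graph Sparsification: New Techniques and Connections}.
PhD thesis, University of Vienna, 2019. arXiv:1909.06413.

\bibitem[Gup01]{Gup01}
A.~Gupta.
Steiner points in tree metrics don't (really) help.
In \emph{SODA}, 220--227, 2001.

\bibitem[KNZ14]{KNZ14}
R.~Krauthgamer, H.~L. Nguyen, and T.~Zondiner.
Preserving terminal distances using minors.
\emph{SIAM J. Discrete Math.} 28(1), 2014.

\bibitem[RS78]{RS78}
I.~Z. Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978.

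\bibitem[Sau70]{Sau70}
N.~Sauer.
On the existence of regular $n$-graphs with given girth.
\emph{J. Combin. Theory} 9:144--147, 1970.

\bibitem[Wil75]{Wil75}
R.~M. Wilson.
An existence theory for pairwise balanced designs, III: Proof of the existence conjectures.
\emph{J. Combin. Theory Ser. A} 18, 1975.

\end{thebibliography}

\end{document}
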